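\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\id}{{\rm id}}
\newcommand{\ctop}{c_{\rm top}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Motives of Fano schemes]{Motives of Fano schemes of hypersurfaces and complete intersections}
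\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_l(X)$ be the Fano scheme of $l$-planes in a hypersurface or complete intersection $X$. When it is smooth of the expected dimension, we decompose its Chow motive into Tate twists of primitive motives $P_j(X)$, $j\leq l$, and compute all multiplicities, rationally and at every prime. For generic $X$ the summands are indecomposable. One of them is the summand found by Chatzistamatiou. We extend his theorem to every $P_j(X)$ and to $p$-local coefficients, and we remove its hypothesis on $F_l(X)$. As an application we prove the conjecture of Debarre and Manivel on the low-dimensional Chow groups of $F_l(X)$, with an explicit bound and without any smoothness assumption.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset \PP^n_k$ be a smooth hypersurface of degree $d\geq 3$, and let $F_l(X)$ be its Fano scheme of $l$-planes. We write $h(X)$ for the Chow motive of $X$ and $\Q(-1)$ for the Lefschetz motive. Chatzistamatiou \cite[Theorem~2.5]{C} proved that
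\begin{equation}\label{old}
h(X)\cong M(-l)\oplus\bigoplus_{a=0}^{n-1}\Q(-a),
\end{equation}
where $M$ is a direct summand of the motive of a desingularized linear section of $F_l(X)$ of dimension $n-1-2l$. He assumes that $F_l(X)$ has the expected dimension and that a general hypersurface has an osculating $l$-plane through each point. The second condition holds for $n\geq\binom{d+l-1}{l}+l-1$. By Hirschowitz and Iyer \cite{HI} it holds, in characteristic zero, as soon as
\begin{equation}\label{range}
l(n+1-l)\geq \binom{d+l}{d}-1 .
\end{equation}
This is also the range in which Lewis \cite{Le} and Otwinowska \cite{O} proved that the rational Chow groups of $X$ are trivial in dimension less than $l$. See \cite{LS} for a related decomposition.

The isomorphism \eqref{old} accounts for one summand of the motive of the Fano scheme. Our aim is to find all of them. For lines on a cubic, the motive was described by Laterveer \cite{La} through the relation of Galkin and Shinder, which is special to cubics. For even-dimensional intersections of two quadrics, the cohomology of all Fano schemes was computed by Chen, Vilonen and Xue \cite{CVX} with the decomposition theorem.

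We need some notation. We have $F_0(X)=X$, and we put $F_{-1}(X)=\Spec k$. The expected dimension of $F_l(X)$ is $\delta_l=(l+1)(n-l)-\binom{d+l}{d}$. For $-1\leq j\leq l$ set
$$
t_{lj}=(j+1)(l-j),\qquad s_{lj}=\delta_l-\delta_j+2t_{lj}.
$$
The inequality \eqref{range} reads $s_{l0}\geq 0$. In \eqref{epsilon} we write down a product $\eps_{lj}$ of top Chern classes on the Grassmannian of $(l-j)$-dimensional subspaces of $k^{n-j}$. Let $r^a_{lj}$ be the rank of multiplication by $\eps_{lj}$ on the classes of codimension $a$.

\begin{thm*}[see Theorem \ref{main} and Lemmas \ref{nonzero}, \ref{pure}]
Let $X\subset\PP^n_k$ be a smooth hypersurface of degree $d\geq 3$.
\begin{enumerate}
\item If $F_l(X)$ is smooth of the expected dimension, then
$$
h(F_l(X))\cong\bigoplus_{j=-1}^{l}\ \bigoplus_{a=0}^{s_{lj}}P_j(X)(t_{lj}-a)^{\oplus r^a_{lj}} ,
$$
and $r^a_{lj}>0$ for $0\leq a\leq s_{lj}$. The motive $P_j(X)$ does not depend on $l$, and its cohomology lies in degree $\delta_j$. We have $P_{-1}(X)=\Q$, and $P_0(X)$ is the primitive motive of $X$. For the generic hypersurface the nonzero summands are indecomposable.
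\item Let $k$ be perfect, let $F_j(X)$ be smooth of the expected dimension, and let $s_{lj}\geq 0$. Then, with no condition on $F_l(X)$, we have $P_j(X)\cong M(-t_{lj})$. Here $M$ is a direct summand of the motive of a smooth projective scheme of dimension $\delta_j-2t_{lj}$ that maps to $F_l(X)$.
\item The decomposition in {\rm (1)} holds with coefficients in $\Z_{(p)}$ for every prime $p$, if the ranks are computed modulo $p$. Statement {\rm (2)} holds with coefficients in $\Z_{(p)}$ if $p>d$, $p\neq{\rm char}\,k$ and $n\geq\binom{d+l-1}{l}+l-j-1$.
\end{enumerate}
\end{thm*}

The theorem of \cite{C} is the case $j=0$ of (2) for a Fano scheme of the expected dimension. If $s_{l0}>0$, then (1) identifies its summand $M$: up to Tate motives, it is the whole Chow--K\"unneth component of $F_l(X)$ of degree $n-1-2l$. The condition $p>d$ in (3) is necessary, because every prime $p\leq d$ divides the torsion order of the generic hypersurface \cite{CL}.

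We prove the theorem for any number of equations. The decomposition exists over the whole parameter space, so it also gives information on singular Fano schemes and on those of excess dimension. Debarre and Manivel \cite[Introduction]{DM} conjectured that for large $n$ the low-dimensional rational Chow groups of $F_l(X)$ are those of the Grassmannian $G_l$ of $l$-planes. They proved this for one-cycles. We prove it in all dimensions, and bound the primes at which it can fail integrally.

\begin{thm*}[see Theorem \ref{chow}]
Let $X\subset\PP^n_k$ be any subscheme defined by forms of degrees $2\leq d_1,\dots,d_q\leq d$. If
$$
n\geq \sum_{\nu=1}^q\binom{d_\nu+l+i}{l+i+1}+l+i,
$$
then $\CH_i(F_l(X))\to\CH_i(G_l)$ is bijective after inverting $d!$.
\end{thm*}

Theorem \ref{chow} also contains a finer condition for rational coefficients.

Paranjape's conjecture \cite{P} predicts that the primitive motive of a hypersurface is divisible by $\Q(-l)$ for $n\geq dl$. We do not prove this. For the rational motive of a hypersurface itself, our numerical range is still \eqref{range}. Lemma \ref{sharp} shows that this is the exact limit for $F_l(X)$: outside \eqref{range}, every correspondence from a very general complex hypersurface to $F_l(X)$ kills the primitive cohomology.

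The proof goes as follows. Chatzistamatiou computes the cycles on the variety of hypersurfaces with two marked points. We do the same for two marked planes of arbitrary dimensions. Stratifying by the intersection of the planes, we find that every correspondence between universal Fano schemes is a sum of composites of two incidence correspondences. These act on the Chow groups of the universal Fano schemes, which are those of the Grassmannians. The main observation is that the class of a point of $G_j$ is killed by everything that factors through planes of dimension less than $j$. The eigenvalue on this class therefore detects the summand $P_j$, and an excess intersection formula computes it. The use of ranks of intersection forms to count summands is borrowed from the theory of the decomposition theorem \cite{dCM,JMW}.

\section{Cycles in products of incidence varieties}

\subsection{}\label{notation}
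Let $k$ be a field and $V=k^{n+1}$. Fix $\dd=(d_1,\dots,d_q)$ with $q\geq1$ and all $d_\nu\geq 2$, and put $d=\max d_\nu$. Let $\Lambda$ be $\Q$ or $\Z_{(p)}$, and let $\kappa$ be its residue field. Unless stated otherwise, Chow groups and motives have coefficients in $\Lambda$.

We regard $B=\bigoplus_\nu\Sym^{d_\nu}(V^\vee)$ as an affine space. For $-1\leq l\leq n$ let $G_l$ be the Grassmannian of subspaces $S\subset V$ of dimension $l+1$. We also write $S$ for the tautological bundle. The bundle $E_l=\bigoplus_\nu\Sym^{d_\nu}(S^\vee)$ is a quotient of $B\otimes\cO$ of rank $e_l=\sum_\nu\binom{d_\nu+l}{d_\nu}$. The universal Fano scheme
$$
\cF_l=\{(S,f)\in G_l\times B;\ f|_S=0\}
$$
is the total space of the kernel. It is smooth, it is projective over $B$, and $\CH^*(\cF_l)=\CH^*(G_l)$. Note that $\cF_{-1}=B$. We put
$$
\delta_l=\dim\cF_l-\dim B=(l+1)(n-l)-e_l
$$
and, for $-1\leq j\leq l$,
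\begin{equation}\label{st}
\begin{aligned}
t_{lj}&=(j+1)(l-j),\\
s_{lj}&=\delta_l-\delta_j+2t_{lj}=(l-j)(n-l)-(e_l-e_j-t_{lj}).
\end{aligned}
\end{equation}
Counting the monomials $x_a^{d_1-1}x_b$ with $0\leq a\leq j<b\leq l$, together with $x_l^{d_1}$, we get
\begin{equation}\label{ineq}
e_l-e_j>t_{lj}\qquad\text{for } j<l.
\end{equation}

\subsection{}
We use the category of Chow motives over $B$ of Corti and Hanamura \cite[\S2]{CH}. A smooth connected $k$-variety $Y$ that is projective over $B$ has a motive $\fh(Y)$, and
$$
\Hom(\fh(Y)(a),\fh(Y')(b))=\CH_{\dim Y'+a-b}(Y\times_BY').
$$
Composition is given by the refined pullback along the diagonal of the middle factor, followed by pushforward. Finite direct sums and images of projectors are added formally. A morphism $M\to N(a)$ is called a morphism of degree $a$ from $M$ to $N$. Morphisms act on $\CH^a(Y)=\Hom(\fh(B),\fh(Y)(a))$ by the usual formula for correspondences. We write $\fh_l=\fh(\cF_l)$.

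\subsection{}
For $j\leq l$ let $G_{jl}$ be the variety of flags $T\subset S$ with $T\in G_j$ and $S\in G_l$. Denote its projections by $\pi:G_{jl}\to G_j$ and $\rho:G_{jl}\to G_l$. The variety
$$
\cF_{jl}=G_{jl}\times_{G_l}\cF_l\subset\cF_j\times_B\cF_l
$$
is a Grassmann bundle over $\cF_l$ of relative dimension $t_{lj}$. For $\alpha\in\CH^a(G_{jl})$ the cycle $\alpha\cap[\cF_{jl}]$ defines morphisms
\begin{align*}
u_{lj}(\alpha)&:\fh_j\to\fh_l&&\text{of degree } a-t_{lj},\\
v_{lj}(\alpha)&:\fh_l\to\fh_j&&\text{of degree } a+t_{lj}-s_{lj}.
\end{align*}
For $j=l$ both are multiplication by $\alpha$.

The next lemma extends the description of the cycles on the doubled incidence variety in \cite[\S1]{C}.

\begin{lemma}\label{span}
Every morphism $\fh_l\to\fh_{l'}$, of any degree, is a linear combination of morphisms $u_{l'j}(\beta)\circ v_{lj}(\alpha)$ with $-1\leq j\leq\min(l,l')$. Moreover, $\cF_l\times_B\cF_{l'}$ has a cellular decomposition.
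\end{lemma}

\begin{proof}
Let $\Sigma=\cF_l\times_B\cF_{l'}$, with points $(S,S',f)$. Let $\Sigma_{\geq j}$ be the closed subset where $\dim S\cap S'\geq j+1$, and give $\Sigma_j=\Sigma_{\geq j}-\Sigma_{\geq j+1}$ the reduced structure. The scheme $W=\cF_{jl}\times_{\cF_j}\cF_{jl'}$ parametrizes the $(T,S,S',f)$ with $T\subset S\cap S'$. It is proper over $\Sigma$ with image $\Sigma_{\geq j}$. By definition $u_{l'j}(\beta)\circ v_{lj}(\alpha)$ is the pushforward of $\alpha\beta\cap w$, where
$$
w=\Delta_{\cF_j}^!([\cF_{jl}]\times[\cF_{jl'}])\in\CH_*(W).
$$

Let $O\subset G_{jl}\times_{G_j}G_{jl'}$ be the open subset where $T=S\cap S'$. Its preimage $W_O\subset W$ is also the preimage of $\Sigma_j$. Locally on $O$ we can choose a basis of $V\otimes\cO$ such that each of $T$, $S$, $S'$ is spanned by basis vectors. In this basis $W_O$ is defined by the vanishing of $e_l+e_{l'}-e_j$ coefficients of $f$. Hence $W_O$ is a vector bundle over $O$, of dimension $\dim\cF_{jl}+\dim\cF_{jl'}-\dim\cF_j$. It follows that $w$ restricts to $[W_O]$ and that $W_O\to\Sigma_j$ is an isomorphism.

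By the Grassmann bundle formula, the products $\alpha\beta$ span the Chow group of $G_{jl}\times_{G_j}G_{jl'}$, hence those of $O$ and $W_O$. So the cycles $u_{l'j}(\beta)\circ v_{lj}(\alpha)$ come from $\Sigma_{\geq j}$, and their restrictions span $\CH_*(\Sigma_j)$. The localization sequence and descending induction on $j$ give the first statement.

The map $(T,S,S')\mapsto(T\subset S\subset S+S')$ makes $O$ a torsor under a vector bundle over a flag variety. The preimages in $W_O\cong\Sigma_j$ of the Schubert cells are therefore affine spaces. This gives the second statement.
\end{proof}

\subsection{}\label{defR}
Let $j\leq l$ and fix $T=k^{j+1}\subset V$. The fiber $\Gamma=\pi^{-1}(T)$ is the Grassmannian of subspaces $U=S/T$ of dimension $l-j$ in $V/T$. Its Chow ring is generated by the Chern classes of $U$. Hence the restrictions from $\CH^*(G_l)$ and $\CH^*(G_{jl})$ to $\CH^*(\Gamma)$ are surjective. Put
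\begin{align*}
\mu_1&=\sum_\nu\dim\Sym^{d_\nu-1}(T^\vee)-(j+1),\\
\mu_i&=\sum_\nu\dim\Sym^{d_\nu-i}(T^\vee)\qquad (2\leq i\leq d),
\end{align*}
where negative symmetric powers are zero. These integers are nonnegative. We define
\begin{equation}\label{epsilon}
\eps_{lj}=\prod_{i=1}^{d}\ctop(\Sym^i(U^\vee))^{\mu_i}\in\CH^*(\Gamma).
\end{equation}
This class has codimension $e_l-e_j-t_{lj}$. By \eqref{st} its dimension is $s_{lj}$. Let
$$
R_{lj}=(\CH^*(\Gamma)\otimes\kappa)/{\rm Ann}(\eps_{lj}),\qquad r^a_{lj}=\dim_\kappa R^a_{lj}.
$$
By Poincar\'e duality on $\Gamma$, the number $r^a_{lj}$ is the rank of the pairing
$$
\CH^a(\Gamma)\times\CH^{s_{lj}-a}(\Gamma)\to\kappa,\qquad(\alpha,\beta)\mapsto\int_\Gamma\alpha\beta\,\eps_{lj}.
$$
In particular $r^a_{lj}=r_{lj}^{s_{lj}-a}$, and $r^a_{lj}=0$ unless $0\leq a\leq s_{lj}$. If $R_{lj}\neq0$, then $r^0_{lj}=1$. Finally, $R_{ll}=\kappa$.

\begin{lemma}\label{point}
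Let $o_j\in\CH^*(\cF_j)=\CH^*(G_j)$ be the class of a rational point of $G_j$.
\begin{enumerate}
\item[(a)] For $i<j$, every morphism $\fh_j\to\fh_i$, of any degree, kills $o_j$.
\item[(b)] For $\alpha\in\CH^a(G_{jl})$ and $\beta\in\CH^{s_{lj}-a}(G_{jl})$ we have
$$
v_{lj}(\beta)\,u_{lj}(\alpha)\,(o_j)=(-1)^{t_{lj}}\Big(\int_\Gamma\alpha\beta\,\eps_{lj}\Big)\,o_j .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
On $G_{jl}$ let $K$ be the kernel of $\rho^*E_l\to\pi^*E_j$. Then $\cF_{jl}$ is a subbundle of $G_{jl}\times_{G_j}\cF_j$ with quotient $K$. In terms of the Chow groups of the Grassmannians we therefore have
\begin{equation}\label{action}
u_{lj}(\alpha)(x)=\rho_*(\alpha\cdot\pi^*x),\qquad
v_{lj}(\beta)(y)=\pi_*(\beta\cdot\ctop(K)\cdot\rho^*y).
\end{equation}
The cycle $\rho^*o_l$ has dimension $t_{lj}$. If $j<l$, this is less than the rank of $K$ by \eqref{ineq}, so $v_{lj}(\beta)(o_l)=0$. Together with Lemma \ref{span} this proves (a).

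The left side of (b) is a zero-cycle on $G_j$, and we have to compute its degree. Consider
$$
\Gamma'=\Gamma\times_{G_l}G_{jl}=\{(T',S);\ T\subset S,\ T'\subset S\}.
$$
By \eqref{action} the degree is $\int_{\Gamma'}\alpha\beta\,\ctop(K)$. Here $\alpha$ is pulled back from the first factor, and $\beta$ and $K$ from the second. The locus $T'=T$ in $\Gamma'$ is a copy of $\Gamma$. Its normal bundle is $N=\Hom(T,U)$, of rank $t_{lj}$.

Let $z_0,\dots,z_j$ be the standard basis of $T$. We define a section $\sigma$ of $K^\vee$ on $\Gamma'$ by
$$
\sigma(g_1,\dots,g_q)=\sum_{b=0}^j g_1(z_b).
$$
We claim that its zero scheme is $\Gamma$. Locally, the forms of degree $d_1$ on $S$ that vanish on $T'$ are spanned by the products $yg$ with $y\in(S/T')^\vee$ and $g\in\Sym^{d_1-1}(S^\vee)$. The value of $\sigma$ on $yg$ is $\sum_by(z_b)g(z_b)$. For $g=x_b^{d_1-1}$, where $x_b$ is the coordinate dual to $z_b$, this value is $y(z_b)$; here we use $d_1\geq2$. So the ideal of the zero scheme is generated by the functions $y(z_b)$. These define the condition $T\subset T'$, which proves the claim.

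By the excess intersection formula \cite[Theorem~6.3]{F}, the class $\ctop(K^\vee)$ is the pushforward from $\Gamma$ of $\ctop(K^\vee|_\Gamma/N)$. On $\Gamma$ we have $S\cong T\oplus U$, and hence
$$
K|_\Gamma\cong\bigoplus_\nu\bigoplus_{i\geq1}\Sym^{d_\nu-i}(T^\vee)\otimes\Sym^i(U^\vee).
$$
Since $N^\vee\cong(U^\vee)^{\oplus(j+1)}$, the dual of $K^\vee|_\Gamma/N$ has top Chern class $\eps_{lj}$. Dualizing, we find that $\ctop(K)$ is the pushforward of $(-1)^{t_{lj}}\eps_{lj}$. This proves (b).
\end{proof}

\begin{lemma}\label{decomp}
There are motives $\fp_{-1},\dots,\fp_n$ over $B$ with local endomorphism rings such that, for every $l$,
\begin{equation}\label{universal}
\fh_l\cong\bigoplus_{j=-1}^l\ \bigoplus_{a=0}^{s_{lj}}\fp_j(t_{lj}-a)^{\oplus r^a_{lj}}.
\end{equation}
The residue field of $\End(\fp_j)$ is $\kappa$. The motives $\fp_j(a)$, for different pairs $(j,a)$, are not isomorphic.
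\end{lemma}

\begin{proof}
Endomorphisms are understood to have degree zero. Define a ring homomorphism $\lambda_j:\End(\fh_j)\to\Lambda$ by $\gamma(o_j)=\lambda_j(\gamma)o_j$. Let $I_j$ be the ideal of all morphisms that factor through a finite sum of twists of the $\fh_i$ with $i<j$. By Lemma \ref{span}, every endomorphism of $\fh_j$ is congruent to a scalar modulo $I_j$. By Lemma \ref{point}(a), $\lambda_j$ vanishes on $I_j$. Thus
\begin{equation}\label{quotient}
\lambda_j:\End(\fh_j)/I_j\xrightarrow{\ \sim\ }\Lambda .
\end{equation}

We argue by induction on $l$, starting with $\fp_{-1}=\fh_{-1}$. Split off from $\fh_l$ summands of the form $\fp_j(a)$, $j<l$, for as long as this is possible. The process stops, because $\End(\fh_l)$ is a finitely generated $\Lambda$-module. Let $\fp_l$ be the remaining summand. Its projector is congruent to the identity modulo $I_l$. So the ideal $J=I_l\cap\End(\fp_l)$ satisfies $\End(\fp_l)/J=\Lambda$ by \eqref{quotient}.

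By induction, $J$ is spanned by composites $\psi\phi$ with $\phi:\fp_l\to\fp_j(a)$, $\psi:\fp_j(a)\to\fp_l$ and $j<l$. Let $\gamma\in\End(\fp_l)$. The endomorphism $\phi\gamma\psi$ is not invertible, since $\fp_j(a)$ is not a summand of $\fp_l$. As $\End(\fp_j)$ is local, $1-\phi\gamma\psi$ is invertible, and then so is $1-\gamma\psi\phi$. Hence $J$ lies in the Jacobson radical. Therefore $\End(\fp_l)$ is local, and its residue map is the reduction of $\lambda_l$ to $\kappa$.

By construction $\fp_l$ is not a twist of any $\fp_j$ with $j<l$. It is not isomorphic to $\fp_l(a)$ for $a\neq0$, because $\CH^*(\fp_l)$ contains $o_l$ and vanishes in all but finitely many degrees.

It remains to count the copies of $Q=\fp_j(t_{lj}-a)$ in $\fh_l$, for $j<l$ and $a\in\Z$. An endomorphism of $Q$ that factors through an indecomposable motive not isomorphic to $Q$ is not invertible. So the number of copies is the rank of the pairing
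$$
\Hom(Q,\fh_l)\times\Hom(\fh_l,Q)\to\End(Q)\xrightarrow{\lambda_j}\Lambda\to\kappa .
$$
Since $\lambda_j$ takes the value $1$ on the projector of $\fp_j$, the rank does not change if we replace $Q$ by $\fh_j(t_{lj}-a)$. Morphisms in $I_j$ pair to zero with everything. Modulo $I_j$, Lemma \ref{span} shows that the two groups consist of the $u_{lj}(\alpha)$ with $\alpha\in\CH^a(G_{jl})$ and of the $v_{lj}(\beta)$ with $\beta\in\CH^{s_{lj}-a}(G_{jl})$. By Lemma \ref{point}(b) and \ref{defR}, the rank is $r^a_{lj}$.
\end{proof}

\begin{remark}\label{prime}
By the Krull--Schmidt theorem the $\fp_j$ are unique up to isomorphism. By Lemma \ref{span}, base change from the prime field to $k$ is surjective on morphisms between the $\fh_l$. It therefore preserves the properties in Lemma \ref{decomp}, and we may take the $\fp_j$ and \eqref{universal} to be defined over the prime field.
\end{remark}

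\section{Motives and Chow groups of Fano schemes}

\subsection{}\label{numerics}
We first determine which summands occur in \eqref{universal}. We use the following theorem of Debarre and Manivel \cite[Th\'eor\`eme~2.1 and the remark before it]{DM}, valid over any algebraically closed field. Consider a subscheme of $\PP^{n'}$ defined by $q'$ forms of degrees $\dd'$, all at least $2$. Let $\delta$ be the expected dimension of its Fano scheme of $r$-planes.
\begin{itemize}
\item[(DM)] If $\min(\delta,n'-2r-q')\geq0$, the Fano scheme is nonempty, and for general forms it is smooth of dimension $\delta$. Otherwise it is empty for general forms. If $\dd'\neq(2)$, the inequality is equivalent to $\delta\geq0$.
\end{itemize}

We also need a numerical fact. By \eqref{st},
$$
s_{l,j-1}-2s_{lj}+s_{l,j+1}=\sum_\nu\binom{d_\nu+j-1}{d_\nu-2}-2\qquad(0\leq j<l).
$$
If $\dd\neq(2)$, the right side is nonnegative, so $s_{lj}$ is a convex function of $j$. We have $s_{ll}=0$ and $s_{l,-1}=\delta_l$. For $\dd\neq(2)$ and $l\geq1$ this gives
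\begin{equation}\label{convex}
\delta_l\geq\frac{l+1}{l}\,s_{l0},\qquad s_{lj}\leq\frac{l-j}{l}\,s_{l0}\quad(0\leq j\leq l).
\end{equation}

\begin{lemma}\label{nonzero}
Let $-1\leq j<l\leq n$.
\begin{enumerate}
\item[(a)] Let $\Lambda=\Q$. If $\dd\neq(2)$, then $R_{lj}\neq0$ if and only if $s_{lj}\geq0$. If $\dd=(2)$, then $R_{lj}\neq0$ if and only if $n\geq2l-j$. Whenever $R_{lj}\neq0$, we have $\int_\Gamma c_1(U^\vee)^{s_{lj}}\eps_{lj}>0$, and so $r^a_{lj}>0$ for $0\leq a\leq s_{lj}$.
\item[(b)] Let $\Lambda=\Z_{(p)}$. If $p>d$ and
$$
n\geq\sum_\nu\binom{d_\nu+l-1}{l}+l-j-1,
$$
then $R_{lj}\neq0$. If $p\leq d$ and $j\geq0$, then $R_{lj}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The expansion of $\eps_{lj}$ in Schubert classes does not depend on $k$, so we may take $k=\C$. The class $\eps_{lj}$ is the top Chern class of a globally generated bundle. It is represented by the zero scheme of a general section. This is the Fano scheme of $(l-j-1)$-planes in a subscheme of $\PP^{n-j-1}$ defined by $\mu_i$ general forms of degree $i$, for $1\leq i\leq d$. It is empty or of dimension $s_{lj}$, and in the second case its Pl\"ucker degree is positive.

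If $s_{lj}<0$, it is empty. If $s_{lj}\geq0$, we eliminate the linear forms and apply (DM) with $n'=n-j-1-\mu_1$, $r=l-j-1$ and $\delta=s_{lj}$. The remaining degrees $\dd'$ contain $\dd$ as a subsequence. So $\dd\neq(2)$ implies $\dd'\neq(2)$, and the Fano scheme is nonempty. If $\dd=(2)$, then $\mu_1=0$ and $\dd'=(2)$. The condition $n'-2r-1\geq0$ then reads $n\geq2l-j$, and it implies $s_{lj}\geq0$.

(b) Let $\xi_1,\dots,\xi_{l-j}$ be the Chern roots of $U^\vee$. The Schur polynomials whose partitions have all parts at most $n-l$ give a basis of $\CH^*(\Gamma)\otimes\F_p$. They span the symmetric polynomials of degree at most $n-l$ in each variable. Thus:
\begin{itemize}
\item[(S)] A nonzero symmetric polynomial over $\F_p$ of degree at most $n-l$ in each $\xi_b$ has nonzero class in $\CH^*(\Gamma)\otimes\F_p$.
\end{itemize}
Now $\eps_{lj}$ is a product of nonzero linear forms in the $\xi_b$ with coefficients in $\{0,\dots,d\}$. For $p>d$ it is a nonzero polynomial modulo $p$. Its degree in $\xi_1$ is the number of factors that involve $\xi_1$. There are $\binom{d_\nu+l-1}{l}$ monomials of degree $d_\nu$ in $l+1$ variables that are divisible by a given variable. Taking the correction in $\mu_1$ into account, the degree is
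$$
\sum_\nu\binom{d_\nu+l-1}{l}-(j+1).
$$
The first assertion follows from (S). If $p\leq d$ and $j\geq0$, then $\mu_p\geq1$, so $p\xi_1$ is one of the factors. This proves the second assertion.
\end{proof}

\begin{remark}
For a hypersurface and $j=0$, the class $\eps_{l0}$ is that of the $(l-1)$-planes in a complete intersection of type $(2,3,\dots,d)$ in $\PP^{n-1}$. These correspond to the $l$-planes through the node of a general singular hypersurface. For $l=1$, $n\geq d$ and $\Lambda=\Q$ we get $\eps_{10}=d!\,\xi_1^{d-1}$ and $R_{10}=\Q[\xi_1]/(\xi_1^{n-d+1})$. So $\fh_1$ is the sum of $\fp_1$, of the motives $\fp_0(1-a)$ for $0\leq a\leq n-d$, and of Tate motives.
\end{remark}

\subsection{}\label{fibers}
Let $f\in B(k)$ and let $X\subset\PP^n$ be its zero scheme. The fiber of $\cF_l$ over $f$ is $F_l(X)$. We call $l$ \emph{good} for $X$ if $F_l(X)$ is empty or smooth of pure dimension $\delta_l$. In this case $\cF_l\to B$ is smooth over a neighborhood of $f$.

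Consider the direct summands of finite sums of twists of the $\fh_l$ with $l$ good. Restricting cycles to the fiber over $f$ gives an additive functor from these motives to Chow motives over $k$. It sends $\fh_l$ to $h(F_l(X))$. By \eqref{universal} the functor is defined on $\fp_j$ as soon as $R_{lj}\neq0$ for some good $l\geq j$, for instance if $j$ is good. We denote the image of $\fp_j$ by $P_j(X)$. Clearly $P_{-1}(X)=\Lambda$.

Suppose that $X$ is smooth of dimension $m=n-q$ and that $D=d_1\cdots d_q$ is invertible in $\Lambda$. Let $\eta$ be the hyperplane class. Then $\eps_{0,-1}=D\eta^q$, so the Tate part of $\fh_0$ in \eqref{universal} is $\bigoplus_{a=0}^m\fh_{-1}(-a)$. Since $\CH^*(B)=\Lambda$, the composite $v_{0,-1}(\eta^{m-b})\,u_{0,-1}(\eta^a)$ equals $D$ for $a=b$ and is zero otherwise. So these morphisms split off such a Tate part, and the complement is isomorphic to $\fp_0$ by Krull--Schmidt. Hence $P_0(X)$ is the usual primitive motive:
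$$
P_0(X)\cong\Big(X,\ \Delta_X-\frac1D\sum_{a=0}^m\eta^a\times\eta^{m-a}\Big).
$$

\begin{lemma}\label{pure}
Let $\Lambda=\Q$. Suppose that $l$ is good for $X$ and that $R_{lj}\neq0$. Then the geometric \'etale cohomology of $P_j(X)$ is concentrated in degree $\delta_j$.
\end{lemma}

\begin{proof}
By Remark \ref{prime} we can realize $\fp_j$ as a complex $A_j$ of $\overline{\Q}_\ell$-sheaves on $B$ over the algebraic closure of the prime field, where $\ell\neq{\rm char}\,k$. We use the realization functor of \cite[\S2]{CH}. It sends $\fh_j$ to the derived direct image $C_j$ of the constant sheaf on $\cF_j$, and the twist $(a)$ to the shift $[2a]$. On endomorphisms it is the cycle class map to the Borel--Moore homology of $\cF_j\times_B\cF_j$.

That scheme is cellular by Lemma \ref{span}, so $\End(\fp_j)\otimes\overline{\Q}_\ell\to\End(A_j)$ is surjective. The ring $\End(\fp_j)$ is the sum of $\Q$ and a nilpotent ideal. Hence $A_j$ is indecomposable or zero. By the decomposition theorem \cite{BBD}, $C_j$ is a direct sum of shifts of simple perverse sheaves. So $A_j$ is a shift of a perverse sheaf.

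Put $A'_j=A_j[\dim\cF_j]$. From \eqref{universal} and \eqref{st} we get
$$
C_j[\dim\cF_j]\cong A'_j\oplus\bigoplus_{i<j}\bigoplus_aA'_i[s_{ji}-2a]^{\oplus r^a_{ji}}.
$$
The left side is Verdier self-dual, and $r^a_{ji}=r_{ji}^{s_{ji}-a}$. By induction on $j$ and cancellation, $A'_j$ is self-dual. It is therefore perverse.

Now $A_j$ is a summand of a shift of $C_l$. So its cohomology sheaves are lisse on the open set over which $\cF_l$ is smooth. On this set the perverse sheaf $A'_j$ lies in degree $-\dim B$, and $A_j$ lies in degree $\delta_j$. By proper base change, the geometric stalk of $A_j$ at $f$ computes the cohomology of $P_j(X)$.
\end{proof}

The following lemma shows that the condition $s_{l0}\geq0$ cannot be relaxed, even if one allows correspondences that are not defined over $B$.

\begin{lemma}\label{sharp}
Let $X\subset\PP^n_\C$ be a very general hypersurface of degree $d\geq3$, and suppose that $s_{l0}<0$. Then every cycle on $X\times F_l(X)$ induces the zero map $H^{n-1}(X,\Q)_{\rm prim}\to H^*(F_l(X),\Q)$.
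\end{lemma}

\begin{proof}
We may assume that $F_l(X)$ is nonempty. Then $n\geq 3$, and $X$ is not a cubic surface, for which $s_{10}=0$. Let $B_i\subset B$ be the largest open subset over which $\cF_i$ is smooth. The complement of $B_0$ is the discriminant, an irreducible hypersurface.

We first show that $B_l$ meets the discriminant. Fix $x\in\PP^n$ and consider the forms that are singular at $x$. Vanishing on a given $l$-plane through $x$ imposes $e_l-l-1$ conditions on them. These planes form a family of dimension $l(n-l)$, and $l(n-l)-(e_l-l-1)=s_{l0}<0$. So a general such form vanishes on no $l$-plane through $x$. At the planes that miss $x$ these forms generate $E_l$, as one sees by taking cones with vertex $x$. By Bertini's theorem a general such form gives a transversal section of $E_l$, and so it lies in $B_l$.

Let $\Pi=\pi_1(B_0\cap B_l)$, and let $\Pi'$ be the kernel of $\Pi\to\pi_1(B_l)$. Then $\Pi'$ acts trivially on $H^*(F_l(X),\Q)$. Since $\Pi\to\pi_1(B_0)$ is surjective, the image of $\Pi'$ in $\pi_1(B_0)$ is normal. It contains a small loop around the discriminant, so it is all of $\pi_1(B_0)$.

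Since $X$ is very general, any cycle on $X\times F_l(X)$ spreads over a generically finite cover of $B$. Its class is therefore fixed by a subgroup of finite index in $\Pi$. So the induced map factors through the coinvariants of $H^{n-1}(X,\Q)_{\rm prim}$ under a normal subgroup of finite index in the monodromy group. The monodromy representation is irreducible, and its image is infinite because $X$ is neither a quadric nor a cubic surface \cite{B}. Hence these coinvariants vanish.
\end{proof}

By the \emph{generic} $X$ we mean the scheme over the function field $k(B)$ defined by the generic point of $B$. By (DM) every $l$ is good for it.

\begin{thm}\label{main}
Let $X\subset\PP^n_k$ be defined by $f\in B(k)$, and let $0\leq l\leq n$.
\begin{enumerate}
\item[(i)] If $l$ is good for $X$, then
$$
h(F_l(X))\cong\bigoplus_{j=-1}^l\ \bigoplus_{a=0}^{s_{lj}}P_j(X)(t_{lj}-a)^{\oplus r^a_{lj}} .
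$$
For the generic $X$, the nonzero motives $P_j(X)(a)$ are indecomposable and pairwise nonisomorphic.
\item[(ii)] Let $k$ be perfect. If $\Lambda=\Z_{(p)}$, let $p\neq{\rm char}\,k$. Suppose that $j<l$ is good for $X$ and that $R_{lj}\neq0$. Then there is a smooth projective scheme $H$ of pure dimension $\delta_j-2t_{lj}$, with a morphism $H\to F_l(X)$, such that
$$
P_j(X)\cong M(-t_{lj})
$$
for a direct summand $M$ of $h(H)$. In particular, if $X$ is smooth of dimension $m=n-q$, $l\geq1$ and $R_{l0}\neq0$, then $\dim H=m-2l$ and
$$
h(X)\cong M(-l)\oplus\bigoplus_{a=0}^m\Lambda(-a).
$$
\item[(iii)] Let $\Lambda=\Q$ and let $l$ be good for $X$. Then {\rm (i)} refines a Chow--K\"unneth decomposition, and the summand with indices $(j,a)$ lies in degree $\delta_l-s_{lj}+2a$. Suppose also that $\dd\neq(2)$ and $s_{l0}>0$. Then the components of degree less than $n-q-2l$ are Tate motives, and the component of degree $n-q-2l$ is the sum of $P_0(X)(l)$ and a Tate motive.
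\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply the functor of \ref{fibers} to \eqref{universal}. For the generic $X$ we are restricting cycles to the generic fiber over $B$, and this is surjective on morphisms. So $\End(P_j(X))$ is a quotient of the local ring $\End(\fp_j)$, and $P_j(X)$ is indecomposable or zero. Suppose that $P_j(X)(a)\cong P_i(X)(b)\neq0$. Lift this isomorphism and its inverse to morphisms between $\fp_j(a)$ and $\fp_i(b)$. Both composites of the lifts lie outside the maximal ideals, so they are invertible. Lemma \ref{decomp} gives $(j,a)=(i,b)$.

(ii) Write $s=s_{lj}$ and $t=t_{lj}$. Since $R_{lj}\neq0$, there is by \ref{defR} a class $\beta\in\CH^s(G_l)$ such that $\int_\Gamma\beta\eps_{lj}$ is a unit of $\Lambda$. Put
$$
\gamma=v_{lj}(\rho^*\beta)\circ u_{lj}(1)\in\End(\fh_j),
$$
and let $\theta$ be the projector of $\fh_j$ onto $\fp_j$. By Lemma \ref{point}, $\lambda_j(\theta\gamma\theta)=\lambda_j(\gamma)$ is a unit. Since $\End(\fp_j)$ is local, $\theta\gamma\theta$ is an automorphism of $\fp_j$. It restricts to an automorphism of $P_j(X)$. It is therefore enough to show that the restriction $\gamma_X$ of $\gamma$ factors through $h(H)(-t)$ for a suitable $H$.

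Consider the projections
$$
\cF_l\xleftarrow{\ g\ }\cF_{jl}\times_{\cF_l}\cF_{jl}\xrightarrow{\ g'\ }\cF_j\times_B\cF_j .
$$
The map $g$ is smooth, $g'$ is proper, and $\gamma=g'_*g^*(\beta\cap[\cF_l])$. The refined pullback $f^!$ along $f:\Spec k\to B$ commutes with proper pushforward and flat pullback \cite[Theorem~6.2]{F}. Using the same letters for the maps on the fibers, we obtain
$$
\gamma_X=g'_*g^*\zeta,\qquad\zeta=\beta\cap f^![\cF_l]\in\CH_{\delta_j-2t}(F_l(X)).
$$
This holds whatever the dimension and the singularities of $F_l(X)$ are.

Represent $\zeta$ by a cycle and choose a smooth projective alteration of each of its components. Such alterations exist by de Jong \cite[Theorem~4.1]{dJ}. For $p\neq{\rm char}\,k$ they can be chosen of degree prime to $p$, by Gabber's theorem \cite[Expos\'e~X, Theorem~2.1]{ILO}. Let $H$ be their disjoint union. Then $\zeta$ is the pushforward of a class $y\in\CH^0(H)$ under $H\to F_l(X)$.

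Let $\Xi=H\times_{G_l}G_{jl}\subset H\times F_j(X)$. This is a Grassmann bundle over $H$, of total dimension $\delta_j-t$. The cycles $[\Xi]$ and $y\cap[\Xi]$ define morphisms
$$
h(F_j(X))\to h(H)(-t)\to h(F_j(X)).
$$
Their composite is the pushforward of $y\cap[\Xi\times_H\Xi]$ to $F_j(X)\times F_j(X)$. By flat base change it equals $g'_*g^*\zeta=\gamma_X$, as required.

The last assertion is the case $j=0$, combined with \ref{fibers}. Note that for $\Lambda=\Z_{(p)}$ the condition $R_{l0}\neq0$ forces $p>d$ by Lemma \ref{nonzero}, so that $d_1\cdots d_q$ is invertible.

(iii) By Lemma \ref{pure} the cohomology of $P_j(X)(t_{lj}-a)$ lies in degree
$$
\delta_j-2t_{lj}+2a=\delta_l-s_{lj}+2a .
$$
For $(j,a)=(0,0)$ this degree is $n-q-2l$, and $r^0_{l0}=1$ by Lemma \ref{nonzero}. By \eqref{convex} we have $s_{lj}<s_{l0}$ for $j\geq1$. So all other summands with $j\geq0$ lie in higher degree. The summands with $j=-1$ are Tate motives.
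\end{proof}

\begin{remark}
The assumptions on $k$ in (ii) serve only to produce $H$. For $\Lambda=\Q$ we can take $\beta=c_1(S^\vee)^{s_{lj}}$, by Lemma \ref{nonzero}. If $F_l(X)$ has the expected dimension, $\zeta$ is then the class of any complete intersection of $s_{lj}$ Pl\"ucker hyperplanes in $F_l(X)$. Over any field we may take for $H$ a smooth projective alteration of this complete intersection, if one exists. For $q=1$ and $j=0$ this is \cite[Theorem~2.5]{C}.
\end{remark}

In the last theorem there is no assumption on $f$.

\begin{thm}\label{chow}
Let $X\subset\PP^n_k$ be defined by $f\in B(k)$, and let $l,i\geq0$. Consider the pushforward map of integral Chow groups
$$
\CH_i(F_l(X))\to\CH_i(G_l).
$$
\begin{enumerate}
\item[(a)] Let $\dd\neq(2)$ and put $l_j=l+1+\lfloor i/(j+1)\rfloor$. If the numbers $s_{l_jj}$ given by \eqref{st} are nonnegative for $0\leq j\leq l$, then the map is bijective after tensoring with $\Q$.
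\item[(b)] If $n\geq\sum_\nu\binom{d_\nu+l+i}{l+i+1}+l+i$, then the map is bijective after inverting $d!$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a) take $\Lambda=\Q$. We have $l_j<n$ by \eqref{st} and \eqref{ineq}. In case (b) it suffices to treat $\Lambda=\Z_{(p)}$ for each $p>d$, and we put $l_j=l+i+1$ for all $j$. In both cases Lemma \ref{nonzero} and the choice of $l_j$ give
\begin{equation}\label{choice}
R_{l_jj}\neq0,\qquad t_{l_jj}-t_{lj}=(j+1)(l_j-l)>i\qquad(0\leq j\leq l).
\end{equation}

The point $f:\Spec k\to B$ has a motive $\fh(f)$ over $B$. For any motive $N$ over $B$ put $\Phi_b(N)=\Hom(N,\fh(f)(-b))$. This is an additive contravariant functor, and
$$
\Phi_b(\fh_{l'})=\CH_b(F_{l'}(X)),\qquad\Phi_b(N(a))=\Phi_{b+a}(N).
$$
By \eqref{universal} and \eqref{choice}, $\fp_j(t_{l_jj})$ is a summand of $\fh_{l_j}$. There are no cycles of negative dimension, so $\Phi_b(\fp_j)=0$ for $b<t_{l_jj}$. Using \eqref{choice} again, we get
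$$
\Phi_i(\fp_j(t_{lj}-a))=\Phi_{i+t_{lj}-a}(\fp_j)=0\qquad(0\leq j\leq l,\ a\geq0).
$$
Hence a class $z\in\CH_i(F_l(X))=\Phi_i(\fh_l)$ is determined by its restriction to the Tate part of $\fh_l$. Every morphism $\fh_{-1}\to\fh_l$ is of the form $u_{l,-1}(\beta)$ with $\beta\in\CH^*(G_l)$, and $z\circ u_{l,-1}(\beta)=\deg(\beta\cap z)$. These numbers depend only on the image of $z$ in $\CH_i(G_l)$. This proves injectivity.

We turn to surjectivity. In case (a) we have $l_0=l+i+1$, and $\delta_{l_0}\geq0$ by \eqref{convex}. By (DM), $X$ contains an $l_0$-plane over a finite extension of $k$. Every Schubert class of dimension $i$ in $G_l$ is represented by a family of $l$-planes inside this plane. So a nonzero multiple of it lies in the image.

In case (b) the image contains all classes $\alpha\cdot\ctop(E_l)$ of dimension $i$, since these are the pushforwards of the cycles $\alpha\cap f^![\cF_l]$. By Poincar\'e duality and Nakayama's lemma, it is enough to show that multiplication by $\ctop(E_l)=\eps_{l,-1}$ is injective on $\CH^i(G_l)\otimes\F_p$. A nonzero class in this group is represented by a nonzero symmetric polynomial of degree $i$. Its product with $\eps_{l,-1}$ is a nonzero polynomial over $\F_p$, because $p>d$. In each variable the product has degree at most
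$$
i+\sum_\nu\binom{d_\nu+l-1}{l}\leq n-l .
$$
By (S), in the proof of Lemma \ref{nonzero}, its class is nonzero.
\end{proof}

\end{document}
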